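\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\begin{document}
\title{A cosmic-ray limit on tachyonic neutrino mass states\\ and the exclusion of the $3+3$ model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If a neutrino mass state is a tachyon with $m^2=-\kappa^2$, and its energy is non-negative in a preferred frame, then fast nuclei break up in empty space. The rate is shown to equal that caused by a beam of ordinary neutrinos, whose spectrum is found in closed form. The arrival of $10^{20}$ eV nuclei from 3 Mpc or farther then requires $\sum_j w_j\kappa_j^4<100$ eV$^4$. Here $w_j=|U_{ej}|^2+|U_{\mu j}|^2+\frac14|U_{\tau j}|^2$, and the sum covers any number of states with $\kappa_j$ between 10 eV and 1 keV. The limit holds for any injection spectrum and any pattern of fragmentation, and it cannot be offset by states with $m^2>0$. At the value $m^2=-0.38$ keV$^2$ proposed for the Mont Blanc burst it gives $w<7\times10^{-10}$, seven orders of magnitude below oscillation limits. This excludes the $3+3$ model for every mixing matrix, and also the tachyonic interpretation of the burst. A light tachyon with $m^2=-0.11$ eV$^2$ is not excluded, but it cannot cause the cosmic-ray knee.
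\end{abstract}
\maketitle

\section{$v>c$ neutrinos and unstable nuclei}

Particles with spacelike four-momentum were introduced by Bilaniuk, Deshpande and Sudarshan~\cite{BDS}, and Chodos, Hauser and Kosteleck\'y proposed that neutrinos might be of this kind~\cite{CHK}. The most specific version of the idea is Ehrlich's $3+3$ model~\cite{Eh13}, reviewed in Ref.~\cite{Rev}. It has three active-sterile doublets, two with masses of 4.0 and 21.4 eV and one with $m^2\approx-0.2$ keV$^2$. The five events recorded under Mont Blanc nearly five hours before the main SN 1987A burst~\cite{LSD} are assigned to the third doublet, which then has $m^2=-0.38$ keV$^2$. Ref.~\cite{Rev} left the verdict to KATRIN. Ehrlich has since withdrawn his fits to the older tritium data, but has argued that the first KATRIN results are consistent with the model~\cite{Eh21}. Its positive and negative $m^2$ values can be made to cancel in the effective mass.

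Another kind of test allows no such cancellation. A spacelike momentum has negative energy in some frames, so a stable particle can emit a tachyon if it moves fast enough. Chodos, Kosteleck\'y and collaborators proposed null experiments on this basis, including nuclear $\beta$ decay~\cite{CKPG,CK}. Ehrlich attributed the cosmic-ray knee to $p\to ne^+\nu_e$~\cite{Eh99}. He noted that in the proton frame the process looks like absorption from a sea of antineutrinos, but he had no value for the density of the sea and assumed the rate instead. Rates have been computed for the decay of a tachyonic neutrino itself~\cite{Caban,JE,RC}. The closest work is that of Rembieli\'nski and Ciborowski~\cite{RC}, who evaluated $\nu\to\nu\nu\bar\nu$ numerically and used IceCube events to limit a common tachyonic mass.

Here we find the spectrum of the sea and apply it to nuclei far above threshold. The use of cosmic-ray survival to limit vacuum emission is familiar from tests of Lorentz invariance~\cite{CG,MN}. What is new is the rate formula (Eq.~\ref{rate}), its combination with an inequality for nuclear fragments (Eq.~\ref{frag}), and the resulting limit on tachyonic mixing (Eq.~\ref{limit}).

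\section{The tachyon in direct mass experiments}

A mass state with $m^2=-\kappa^2$ has modes of momentum $k\ge\kappa$ and energy
\begin{equation}
\epsilon=\sqrt{k^2-\kappa^2}\ge0 .
\label{disp}
\end{equation}
The condition $\epsilon\ge0$ keeps the vacuum and matter at rest stable, and it singles out a frame~\cite{CR}. We make the usual choice, the frame of the microwave background. We also assume standard weak interactions, a unitary mixing matrix $U$ that may include any number of light sterile states, and ordinary relativistic kinematics for all particles other than neutrinos. We set $\hbar=c=1$.

Each mode enters the left-handed field with the wave function $\sqrt{Z(k)}\,\chi$, where $\chi$ is a unit two-spinor of helicity $-\frac12$. Near the endpoint $E_0$ its contribution to the $\beta$ spectrum is proportional to
\begin{equation}
|U_{ej}|^2Z\,\epsilon\sqrt{\epsilon^2+\kappa^2},\qquad \epsilon=E_0-E_e .
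\end{equation}
The spectrum used for the $3+3$ model (Eq.~3 of Ref.~\cite{Rev}) therefore corresponds to $Z=1$. The tachyonic Dirac equation with a $V-A$ coupling (Eq.~20 of Ref.~\cite{CR}) corresponds to
\begin{equation}
Z_D=\frac{k+\epsilon}{2\epsilon}\ge1 .
\end{equation}
If the opposite helicity is also counted as physical, as in Ref.~\cite{RC}, it enters with $Z'=(k-\epsilon)/2\epsilon$. Of these three choices $Z=1$ gives the lowest rates, and all our limits use it.

Little is known about the mixing of a heavy tachyon. It makes no kink in the $\beta$ spectrum, so searches for kinks do not apply. Oscillation limits do apply, since they depend only on differences of $m^2$. For large splittings they are of order $|U_{\alpha j}|^2\lesssim10^{-2}$ at best~\cite{Blennow}.

\section{The rate of vacuum breakup}

\subsection{Relating emission to a cross section}

Consider an unpolarized nucleus with four-momentum $p$, speed $v$ and Lorentz factor $\gamma\gg1$. Let it emit a tachyonic antineutrino at an angle $\theta$ to its motion. The amplitude is that for absorbing a neutrino with spinor $\sqrt Z\chi$ and four-momentum $q=(-\epsilon,-\mathbf k)$. In its own frame the nucleus gains the energy
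\begin{equation}
\omega=\gamma x,\qquad x=vk\cos\theta-\epsilon ,
\end{equation}
which can be as large as $\gamma v\kappa$. For the Mont Blanc value $\kappa=616$ eV and an iron nucleus of $10^{20}$ eV, this exceeds 1 TeV.

The squared amplitude is linear in $\chi\chi^\dagger=\frac12(1-\boldsymbol\sigma\cdot\hat{\mathbf k})$, and hence in the null vector $n=(1,\hat{\mathbf k})$. After summing over any Lorentz-invariant class of final states, the only vectors that can be contracted with $n$ are $p$ and $q$. Thus
\begin{equation}
d\Gamma=Z\,\frac{a\,n\cdot p+b\,n\cdot q}{p^0}\,\frac{d^3k}{(2\pi)^3},
\label{tensor}
\end{equation}
where $a$ and $b$ depend only on $\omega$ and $q^2$.

The same functions describe the absorption of an ordinary massless neutrino. In that case $Z=1$ and $n\cdot q=0$, and the rate per unit density is $\sigma_\nu(\omega)\,n\cdot p/p^0$. It follows that $a=\sigma_\nu(\omega)$ at $q^2=0$. Emission of a neutrino gives $\sigma_{\bar\nu}$ in the same way. Up to corrections of order $\kappa^2$, which are discussed below, the total is
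\begin{equation}
d\Gamma=Z\,\sigma_j(\omega)\,(1-v\cos\theta)\,\frac{d^3k}{(2\pi)^3},
\label{dG}
\end{equation}
with
\begin{equation}
\sigma_j=\sum_{\alpha=e,\mu,\tau}|U_{\alpha j}|^2\left(\sigma_{\nu_\alpha}+\sigma_{\bar\nu_\alpha}\right).
\label{sigj}
\end{equation}
For charged currents Eq.~\ref{sigj} holds because the three charged leptons are distinct final states. The neutral current couples state $j$ to state $i$ through $C_{ij}=\sum_{\alpha=e,\mu,\tau}U^*_{\alpha i}U_{\alpha j}$. The second neutrino is highly energetic, so its mass can be ignored. Since $C$ is a projector, $\sum_i|C_{ij}|^2=C_{jj}$, which is again the weight in Eq.~\ref{sigj}.

\subsection{The equivalent neutrino beam}

Set $v=1$ and use $x$ in place of $\cos\theta$. Then $d^3k=2\pi k\,dk\,dx$ and $1-\cos\theta=(k-\epsilon-x)/k$, so that
\begin{equation}
d\Gamma=\frac{Z}{4\pi^2}\,(k-\epsilon-x)\,\sigma_j(\gamma x)\,dk\,dx
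\end{equation}
for $0<x<k-\epsilon$. Now write $x=\kappa u$ and $k-\epsilon=\kappa y$. Eq.~\ref{disp} gives $k+\epsilon=\kappa/y$, and therefore $|dk|=\kappa(1-y^2)\,dy/2y^2$ with $0<u<y\le1$. The result is
\begin{equation}
\Gamma=\frac{\kappa^3}{8\pi^2}\int_0^1 g(u)\,\sigma_j(\gamma\kappa u)\,du ,
\label{rate}
\end{equation}
where
\begin{equation}
g(u)=\int_u^1 Z\,\frac{(1-y^2)(y-u)}{y^2}\,dy\ \ge0 .
\label{g}
\end{equation}
The vacuum thus acts like a beam of neutrinos and antineutrinos with energies up to $\gamma\kappa$ and spectrum $g$, whatever the target.

Table~\ref{tabg} lists the integrals. For the second row $Z_D=1/(1-y^2)$. For the opposite helicity $Z'=y^2/(1-y^2)$ and $n=(1,-\hat{\mathbf k})$, so that $y-u$ in Eq.~\ref{g} is replaced by $1/y+u$. This adds $-\ln u+u-u^2$ and gives the third row.

\begin{table}[h]
\begin{tabular}{lcc}
\hline\hline
Field & $g(u)$ & $\int_0^1ug\,du$\\
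\hline
$Z=1$ & $\ -\ln u-\frac32+2u-\frac12u^2\ $ & $1/24$\\
$Z=Z_D$ & $-\ln u-1+u$ & $1/12$\\
Both helicities & $-2\ln u-(1-u)^2$ & $5/12$\\
\hline
\end{tabular}
\caption{\label{tabg}The spectrum of the equivalent beam.}
\end{table}

Three approximations were made. Their size follows from $k\le\kappa/u=\gamma\kappa^2/\omega$. Setting $v=1$ causes a relative error of order $\kappa^2/\omega^2$. The $b$ term of Eq.~\ref{tensor} contains $n\cdot q=k-\epsilon$, and so is suppressed by $k/p^0\lesssim\kappa^2/M\omega$, where $M=0.938$ GeV. Finally, $a$ was evaluated at $q^2=0$ instead of $q^2=-\kappa^2$, a shift to be compared with hadronic scales. For $\kappa\le1$ keV and $\omega\ge1$ GeV all three are negligible.

\subsection{A check using neutrino decay}

The derivation also applies to $\nu_\alpha\to\nu_\alpha\nu_\beta\bar\nu_\beta$ for distinct species, with the cross section taken at $s=2E\kappa u$. Any of the three final particles can be the one that supplies the energy. The cross sections for $\nu_\alpha\nu_\beta$ scattering, $\nu_\alpha\bar\nu_\beta$ scattering and $\nu_\alpha\bar\nu_\alpha\to\nu_\beta\bar\nu_\beta$ are $G_F^2s/\pi$ times $\frac12$, $\frac16$ and $\frac16$. With $Z=Z_D$, Eq.~\ref{rate} gives
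\begin{equation}
\Gamma=\frac{G_F^2E}{288\pi^3}\left(\kappa_\alpha^4+4\kappa_\beta^4\right).
\label{nunu}
\end{equation}
This is exactly the dependence on energy and on both masses that was extracted numerically in Eq.~4 of Ref.~\cite{RC}. The coefficient found there is ten times larger for each flavor $\beta$. The second helicity accounts for a factor of five. We have not traced the remaining factor of two, which would only strengthen our limit.

\subsection{Pauli blocking}

One might hope to stop the emission by filling the soft modes with relic tachyons. Let their occupation number $f(k)$ be isotropic and equal for $\nu$ and $\bar\nu$. Emission into $\mathbf k$ is then multiplied by $1-f$, while absorption from $-\mathbf k$ occurs with weight $f$. The absorption obeys Eq.~\ref{dG} with the factor $1+v\cos\theta$ and the energy $\gamma(vk\cos\theta+\epsilon)$. Emission requires $\cos\theta>0$, so neither quantity is smaller than before. For a cross section that does not fall with energy, no choice of $f$ can lower the rate.

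\section{Cosmic-ray nuclei above $10^{20}$ \lowercase{e}V}

\subsection{The mean free path}

The tables of Ref.~\cite{CSMS} give the total cross section per nucleon, summed over $\nu$ and $\bar\nu$. In units of $\sigma_0\omega$, with
\begin{equation}
\sigma_0=10^{-38}\ {\rm cm^2/GeV},
\end{equation}
it is 1.24 at 50 GeV, 1.30 at 1 TeV and 1.17 at 5 TeV. The neutral-current parts are 0.30, 0.32 and 0.29. Measurements on nuclei give similar or larger ratios between 1 and 50 GeV~\cite{FZ}, and the cross sections keep rising above 5 TeV.

We round these numbers down to 1 and $\frac14$. That leaves room for nuclear shadowing and for the few percent of collisions in which no nucleon is removed. For $\nu_\tau$ we keep only the neutral current. The cross section for breaking up a nucleus of mass number $A$ then satisfies
\begin{equation}
\sigma_j\ge A\,w_j\,\sigma_0\min(\omega,\omega_1)\quad{\rm for}\ \omega\ge\omega_0,
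\label{floor}
\end{equation}
where $\omega_0=1$ GeV, $\omega_1=5$ TeV and
\begin{equation}
w_j=|U_{ej}|^2+|U_{\mu j}|^2+\tfrac14|U_{\tau j}|^2 .
\end{equation}

Inserting Eq.~\ref{floor} into Eq.~\ref{rate} and summing over states gives a lower bound $A\Gamma_1(\gamma)$ on the breakup rate. The function $\Gamma_1$ does not decrease with $\gamma$. Keeping only $\omega_0\le\omega\le\omega_1$, we have
\begin{equation}
\Gamma_1(\gamma)\ge\frac{\gamma\sigma_0}{192\pi^2}\sum_jw_j\kappa_j^4\,[G(u_1)-G(u_0)],
\label{G1}
\end{equation}
where $u_i=\min(1,\omega_i/\gamma\kappa_j)$ and
\begin{align}
G(u)&=24\int_0^u u'g(u')\,du'\nonumber\\
&=-12u^2(1+\ln u)+16u^3-3u^4 .
\end{align}

Fix $E_*=10^{20}$ eV and define $\gamma_A=E_*/AM$. For $12\le A\le56$ and 10 eV $\le\kappa_j\le1$ keV, the product $\gamma_A\kappa_j$ lies between 19 GeV and 8.9 TeV. The bracket in Eq.~\ref{G1} is smallest at the ends of this range, where it equals $1-G(0.0525)=0.933$ and $G(0.563)=0.935$. Let
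\begin{equation}
S=\sum_{10\,{\rm eV}\le\kappa_j\le1\,{\rm keV}}w_j\kappa_j^4 .
\end{equation}
Using $1\ {\rm eV}^3=1.30\times10^{14}\ {\rm cm}^{-3}$, we find for all these $A$ that
\begin{equation}
A\Gamma_1(\gamma_A)\ge\frac1\lambda\equiv\frac{0.93\,\sigma_0E_*S}{192\pi^2M}
=\frac{S/{\rm eV}^4}{4.8\ {\rm Mpc}} .
\label{mfp}
\end{equation}

\subsection{Allowing for fragments}

The factor $e^{-L/\lambda}$ is not enough to set a limit. A nucleus seen at Earth might be the remnant of a heavier one that has broken up many times on the way.

Let a nucleus with at most 56 nucleons leave its source with any energy. We make the standard approximation that heavy fragments gain neither nucleons nor Lorentz factor, which ignores recoil changes in $\gamma$ of a few percent in either direction. Nothing else is assumed about how nuclei divide. For each integer $r$ from 12 to 56 define
\begin{equation}
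Y_r=\sum_{i:\ \gamma^{(i)}\ge\gamma_r}\binom{A_i}{r},
\end{equation}
where fragment $i$ has mass number $A_i$ and Lorentz factor $\gamma^{(i)}$. This counts the sets of $r$ nucleons that still belong to a single fast fragment. No process can increase it, including photodisintegration and energy loss.

When $A$ nucleons divide into groups of $B$ and $A-B$,
\begin{equation}
\binom Br+\binom{A-B}r\le\binom{A-1}r=\Big(1-\frac rA\Big)\binom Ar .
\end{equation}
To see the inequality, cover $A-1$ objects by two sets of sizes $B$ and $A-B$ with one object in common. For $r\ge2$ these sets share no subset of size $r$. Division into more groups only lowers the left side.

Each breakup therefore removes at least a fraction $r/A$ of that fragment's contribution to $Y_r$. Breakups occur at a rate of at least $A\Gamma_1(\gamma_r)$. The factors of $A$ cancel, and Eq.~\ref{mfp} gives
\begin{equation}
\frac{d\langle Y_r\rangle}{dt}\le-r\Gamma_1(\gamma_r)\langle Y_r\rangle\le-\frac{\langle Y_r\rangle}\lambda .
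\end{equation}
A fragment of mass number $r$ and energy above $E_*$ has $\gamma\ge\gamma_r$, so it contributes 1 to $Y_r$. After a path of length $L$, the expected number of fragments with $A\ge12$ and $E\ge E_*$ is thus
\begin{equation}
N\le\sum_r\binom{56}r e^{-L/\lambda}\le2^{56}\,e^{-L/\lambda}.
\label{frag}
\end{equation}

\subsection{The limit}

The spectrum fitted by the Pierre Auger Observatory~\cite{Spec} corresponds to $2.6\times10^{-4}$ particles per km$^2$ sr yr above $10^{20}$ eV. We need two assumptions about these particles.

The first is that at least a tenth of them have $A\ge12$. Shower depths show that the flux is dominated by intermediate and heavy nuclei as this energy is approached~\cite{Comp}, and arrival directions favor heavy nuclei beyond it~\cite{TA}. The second is that they have traveled at least $L=3$ Mpc. Cosmic rays above $8\times10^{18}$ eV are extragalactic~\cite{Dip}, and the nearest of the usual candidates (Centaurus A, M82 and NGC 253) lie beyond that distance. Magnetic deflection only lengthens the path.

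Without attenuation, sources at 3 Mpc would need an isotropic power of $2\times10^{38}$ erg/s to supply a tenth of the observed flux. If $N\le10^{-10}$ they would need $2\times10^{48}$ erg/s in particles above $10^{20}$ eV alone. That is the output of the brightest quasars, and thousands of times that of any nearby galaxy. More distant sources fare worse. We therefore require $N>10^{-10}$, so that
\begin{equation}
L/\lambda<56\ln2+10\ln10<62 .
\end{equation}
With Eq.~\ref{mfp} this gives our main result,
\begin{equation}
S<100\ {\rm eV}^4\times\frac{3\ {\rm Mpc}}{L}.
\label{limit}
\end{equation}

Every term in $S$ is positive, and states with $m^2>0$ do not appear. The source power and the nuclear fraction enter only through a logarithm. Injecting uranium instead of iron would weaken the limit by a factor of three. Even Galactic sources at 10 kpc would give $S<3\times10^4$ eV$^4$.

\subsection{Comparison with other limits}

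Eq.~\ref{limit} matches the oscillation limits at $\kappa=10$ eV and improves on them as $\kappa^4$ above that mass. It gives $w<10^{-6}$ at 100 eV and $w<10^{-10}$ at 1 keV.

Ref.~\cite{RC} sets limits on a common mass $\kappa$ and does not consider a heavy admixture, but its limits can be translated. Its rate, summed over three flavors, is $150\,G_F^2E\kappa^4/288\pi^3$. For $Z=1$ the corresponding rate for a light neutrino to emit a heavy tachyon is $2G_F^2ES/288\pi^3$, up to flavor factors of order unity. Hence $S\approx75\kappa^4$.

Table~\ref{tabc} shows the comparison under the criterion used in that paper, a survival probability of 10\%. Nuclei give the strongest limit, even at the smallest extragalactic distance. The 220 PeV KM3NeT event~\cite{KM3} would lower the third entry 17-fold if the same redshifts were assumed, and $L=50$ Mpc would lower the fourth by as much. Neither distance is known. We quote the weaker Eq.~\ref{limit} because, unlike the entries in the table, it cannot be evaded by brighter sources or by regeneration.

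\begin{table}[h]
\begin{tabular}{llr}
\hline\hline
Probe & Source & $S$ (eV$^4$)\\
\hline
$\nu$, 290 TeV~\cite{RC}\quad & TXS 0506+056 & 1200\\
$\nu$, 2 PeV~\cite{RC} & PKS B1424$-$418 & 50\\
$\nu$, 13 PeV~\cite{RC} & assumed $z=0.3$ to 1.8 & 30 to 10\\
Nuclei, $10^{20}$ eV & 3 Mpc & 3.7\\
\hline
\end{tabular}
\caption{\label{tabc}Upper limits on $S$ for $Z=1$ and 10\% survival. The first three rows are our translations of $\kappa<2$, 0.9 and 0.8 to 0.6 eV.}
\end{table}

\section{The Mont Blanc burst and the $3+3$ model}

For $m^2=-0.38$ keV$^2$, Eq.~\ref{limit} requires $w<7\times10^{-10}$. For $-0.2$ keV$^2$ it requires $w<2.5\times10^{-9}$. There are three consequences.
\begin{enumerate}
\item The third doublet cannot contain an active neutrino. If it did, its weights would sum to at least $\frac14$, and $S$ would be at least $10^{10}$ eV$^4$. The mean free path of a $10^{20}$ eV nucleus would be no more than 100 astronomical units.

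\item Making that doublet almost wholly sterile does not save the model. The other doublets contribute at least $(4.0\ {\rm eV})^2$ to the effective $m^2$, and the tachyon must cancel this to agree with tritium data. That needs $\sum_j|U_{ej}|^2\kappa_j^2\gtrsim16$ eV$^2$, and hence $S\gtrsim3\times10^6$ eV$^4$. Eq.~\ref{limit} allows it to cancel at most $5\times10^{-4}$ eV$^2$. No mixing matrix satisfies both conditions.

\item The Mont Blanc events were not tachyonic neutrinos, whether or not the other doublets exist. Suppose that a whole $20M_\odot$ progenitor ($3.6\times10^{55}$ erg) were radiated isotropically as 8 MeV tachyons. At 50 kpc the fluence would be $9.4\times10^{12}$ cm$^{-2}$. The 90 tons of scintillator held about $8.4\times10^{30}$ free protons, each with a cross section below $5\times10^{-42}\,w$ cm$^2$~\cite{SV}. The expected number of events is less than $400\,w<3\times10^{-7}$, against five observed.
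\end{enumerate}
All three conclusions would stand with $L=10$ kpc.

\section{What is left for KATRIN}

Ref.~\cite{Rev} ends by noting that a light tachyon with $m^2=-0.11$ eV$^2$ could survive the failure of the model. Our limit does not reach that value. For three nearly degenerate states below 1 eV we do not improve on Ref.~\cite{RC}, or on the KATRIN result $m^2=-0.14^{+0.13}_{-0.15}$ eV$^2$~\cite{KATRIN}.

Eq.~\ref{rate} does, however, remove one of the main arguments for that value~\cite{Eh15}. The explanation of the knee assumes that protons well above threshold decay much faster than neutrons~\cite{Eh99}. Every spectrum in Table~\ref{tabg} satisfies $g\le-2\ln u$, so $\int u^2g\,du\le2/9$. The cross section for $\bar\nu_ep\to ne^+$ is below $10^{-43}(\omega/{\rm MeV})^2$ cm$^2$~\cite{SV}. For $\kappa^2=0.11$ eV$^2$ these give
\begin{equation}
\Gamma(p\to ne^+\nu_e)\lesssim5\times10^{-20}\left(\frac{E}{10^{17}\ {\rm eV}}\right)^2{\rm s}^{-1}.
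\end{equation}
Even at $10^{17}$ eV, some twenty times the knee energy, a proton would live about $6\times10^{11}$ years or longer. A neutron of that energy lives 3000 years. The position of the knee therefore says nothing about the neutrino mass, and a tachyon as light as this one must be tested by other means, such as the final KATRIN data.

\end{document}
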